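\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bPh}{\boldsymbol{\Phi}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mub}{\mu_{\operatorname{B}}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Block-Sparse Signals Beyond Coherence: A Sharp One-Sided Condition for Efficient Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

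\begin{document}
\maketitle

\begin{abstract}
We study the recovery of block $k$-sparse signals by block orthogonal matching pursuit (BOMP) and by mixed $\ell_2/\ell_1$-minimization. Both methods are shown to succeed if $k<s\alpha/(4\beta)$ for some $s$, where $\alpha$ is a lower isometry constant of order $s$ and $\beta$ is the largest squared norm of a single block of the dictionary. BOMP then stops within $4\beta k/\alpha$ steps, and its guarantee is false with any constant smaller than $4$. The result contains the recovery theorems of Eldar, Kuppinger, and B\"olcskei. For conventional sparsity it removes from Zhang's analysis of orthogonal matching pursuit a logarithmic factor that he conjectured to be necessary. Under a two-sided restricted isometry bound $\delta$, we show that $(1+O(\delta^{2/3}))k$ steps suffice, compared with the previous $2.8k$. Finally, for long blocks we construct deterministic dictionaries for which both methods recover a number of blocks proportional to the number of measurement blocks. Block-coherence can certify only the square root of this number.
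\end{abstract}

\section{Introduction}

A vector is block-sparse if, after it has been cut into blocks of length $d$, only a few of the blocks are nonzero. Compressed sensing of such vectors asks for the recovery of $\bx$ from $\by=\D\bx$, where the dictionary $\D$ has $Rd$ rows and $M>R$ blocks of $d$ columns \cite{EM}. Two standard methods are block orthogonal matching pursuit (BOMP) and the mixed $\ell_2/\ell_1$-program L-OPT.

Eldar, Kuppinger, and B\"olcskei \cite{EKB} extended Tropp's exact recovery condition \cite{Tropp} to this setting. They deduced that both methods recover all vectors with at most $k$ nonzero blocks if
\begin{equation}\label{eq:ekb}
(2k-1)d\mub+(d-1)\nu<1
\end{equation}
where $\mub$ and $\nu$ are the block-coherence and the sub-coherence of $\D$. This threshold is sharp already for $d=1$ \cite{CWX}, so a substantial improvement calls for other parameters. It is also restrictive, since it forces $k=O(\sqrt R)$ whenever $M\ge2R$.

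For L-OPT, a weaker verifiable condition was found in \cite{JKNP}. Sharp conditions on the block restricted isometry constants $\delta_s$ are known for L-OPT \cite{ChenLi} and for BOMP limited to $k$ steps \cite{Wen}. In the latter case $\delta_{k+1}$ must decay like $1/\sqrt k$. Zhang \cite{Zhang} showed, for $d=1$, that such decay is unnecessary if orthogonal matching pursuit (OMP) may run longer. Suppose that the Gram matrix of any $s$ columns has eigenvalues at least $\alpha$, that of any $k$ columns has eigenvalues at most $\gamma$, and each column has squared norm at most $\beta$. His condition for recovery in $s-k$ steps is
\begin{equation}\label{eq:zhang}
s\ge k+\frac{4\beta k}{\alpha}\ln\frac{20\gamma}{\alpha}
\end{equation}
and he conjectured that the logarithm is necessary \cite[Sec.~III]{Zhang}. Wang and Shim \cite{WS} reduced the number of steps to $\lceil2.8k\rceil$ for very small isometry constants, but their general bound retains a logarithm of $\gamma/\alpha$. Bounds of the form $(1+\varepsilon)k$ were obtained in \cite{LT} for random coefficients and for coefficients of equal magnitude. In sparse convex optimization, the bounds for OMP and its group version involve a logarithm of the accuracy \cite{SSZ,AY}, which was removed in \cite{AS} by changing the algorithm.

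In this paper, we prove that BOMP and L-OPT both succeed as soon as
\begin{equation}\label{eq:intro}
s>\frac{4\beta k}{\alpha}.
\end{equation}
The upper bound $\gamma$ has disappeared, which disproves Zhang's conjecture. Moreover, $\alpha$ needs to account only for those blocks that violate the exact recovery condition of \cite{EKB}, applied successively. Theorems 2 and 3 of \cite{EKB} correspond to the case in which there are no such blocks. We show that the constant $4$ is optimal for BOMP, that the guarantee is stable under noise, and that the number of steps is $(1+o(1))k$ for all signals as $\delta_{2k}\to0$. The main new idea is to count the steps by integrating over all correlation levels, so that each nonzero block contributes the same amount whatever its size. For L-OPT the gain is more modest. When $d=1$, Lecu\'e and Mendelson \cite{LM} already obtained $\ell_1$-recovery from a uniform lower isometry bound and bounded column norms.

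A one-sided condition is also easier to meet by design. For $d$ of order $(k\log M)^3$ or larger, we give a deterministic polynomial-time construction that satisfies \eqref{eq:intro} with $R=O(k)$. This is optimal up to a constant factor.

Section~\ref{sec:def} introduces the lower isometry constants. Section~\ref{sec:uc} develops the uncertainty relation on which the construction rests. The recovery results are stated in Section~\ref{sec:rec} and proved in Section~\ref{sec:proofs}. We compare them with earlier bounds in Sections~\ref{sec:disc} and \ref{sec:num}, and close with Section~\ref{sec:conc}.

Our notation follows \cite{EKB}. We write $\mb A^H$, $\mb A^\dagger$, $\R(\mb A)$, and $\rho(\mb A)$ for the conjugate transpose, pseudo-inverse, range, and spectral norm of $\mb A$. The smallest eigenvalue of a Hermitian matrix is $\lambda_{\min}$, the Kronecker product is $\otimes$, and $\one_S$ is the indicator vector of a set $S$. If $\bx$ has blocks $\bx[\ell]$, then $\|\bx\|_{2,1}$ and $\|\bx\|_{2,\infty}$ are the sum and the maximum of the norms $\|\bx[\ell]\|_2$, and $\|\bx\|_{2,0}$ counts the nonzero blocks.

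\section{Block-Sparsity and Lower Isometry Constants}\label{sec:def}

\subsection{Block-sparsity}

Let $\D=[\D[1]\,\cdots\,\D[M]]$ be an $L\times N$ matrix with unit-norm columns, where $L=Rd$, $N=Md$, and each $\D[\ell]$ has $d$ columns. A vector $\bx\in\CC^N$ is block $k$-sparse if $\|\bx\|_{2,0}\le k$. For a set $J$ of block indices, $\D_J$ and $\bx_J$ collect the corresponding blocks. The orthogonal projector onto $\R(\D_J)^\perp$ is denoted by $\Q_J$, with $\Q_\emptyset=\mb I$.

The block-coherence is $\mub=\max_{\ell\ne r}\rho(\D^H[\ell]\D[r])/d$. The sub-coherence $\nu$ is the largest absolute inner product of two distinct columns in one block. We also set
\[
\beta=\max_\ell\rho^2(\D[\ell]).
\]
Then $1\le\beta\le1+(d-1)\nu$, and $\beta=1$ if the blocks are orthonormal, i.e., if $\D^H[\ell]\D[\ell]=\mb I_d$ for all $\ell$.

Fix a set $\Lambda$ of $k\ge1$ block indices and put $\D_0=\D_\Lambda$. For a $kd\times d$ matrix $\mb A$ with $d\times d$ blocks $\mb A[i]$, let $\rho_c(\mb A)=\sum_i\rho(\mb A[i])$. The exact recovery condition of \cite[Theorem~2]{EKB} is that $\D_0$ has full column rank and
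\begin{equation}\label{eq:erc}
\rho_c(\D_0^\dagger\D[j])<1\quad\text{for all }j\notin\Lambda.
\end{equation}
By \cite[Theorem~3]{EKB}, it holds for every $\Lambda$ under \eqref{eq:ekb}.

\subsection{Lower isometry constants}

The \emph{lower isometry constant} of order $s$ is
\[
\alpha_s=\min_{0<\|\bx\|_{2,0}\le s}\frac{\|\D\bx\|_2^2}{\|\bx\|_2^2}.
\]
The constant $\delta_s$ of \cite{EM} is the largest deviation of the same ratio from $1$. Hence $\alpha_s\ge1-\delta_s$, but $\alpha_s$ may stay bounded away from zero while $\delta_s$ is arbitrarily large.

We next adapt $\alpha_s$ to the support $\Lambda$. Let $J$ be disjoint from $\Lambda$. An index $j\notin\Lambda\cup J$ \emph{competes given $J$} if
\begin{equation}\label{eq:compete}
\rho_c\big((\Q_J\D_0)^\dagger\D[j]\big)\ge1.
\end{equation}
That is, $j$ violates \eqref{eq:erc} once the blocks in $J$ have been projected out. For $d=1$, projected conditions of this kind were studied in \cite{Herzet}. We call $J$ \emph{reachable} if it can be ordered so that each element competes given the set of its predecessors. The empty set is reachable. For any integer $s\ge k$, possibly larger than $M$, define
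\begin{equation}\label{eq:alpha}
\alpha_s(\Lambda)=\min_{\substack{J\text{ reachable}\\|J|\le s-k}}\lambda_{\min}(\D_0^H\Q_J\D_0).
\end{equation}

\begin{proposition}\label{prop:alpha}
We have $\alpha_s\le\alpha_s(\Lambda)\le1$. Under the exact recovery condition \eqref{eq:erc}, only the empty set is reachable, and $\alpha_s(\Lambda)=\lambda_{\min}(\D_0^H\D_0)>0$ for every $s\ge k$.
\end{proposition}
\begin{IEEEproof}
For every $\bc$ there is a $\bc'$ with $\Q_J\D_0\bc=\D_0\bc-\D_J\bc'$. Therefore
\begin{equation}\label{eq:schur}
\lambda_{\min}(\D_0^H\Q_J\D_0)\ge\alpha_{k+|J|}
\end{equation}
for every $J$ disjoint from $\Lambda$, which gives the lower bound. The choice $J=\emptyset$ gives the upper bound. Finally, \eqref{eq:erc} says that no index competes given $\emptyset$.
\end{IEEEproof}

\section{Uncertainty Relation for Partitioned Frames}\label{sec:uc}

The uncertainty relation of \cite[Theorem~1]{EKB} concerns two bases with $R$ blocks each. At best, it shows that a nonzero signal occupies $2\sqrt R$ of the $2R$ blocks. We will need an explicit frame in which no signal can concentrate on a small constant fraction of the blocks. This section is used only for Theorem~\ref{thm:explicit}.

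Let $\mb E$ be a matrix with orthonormal columns whose rows are partitioned into $T$ classes, possibly unequal or empty. We call $\mb E$ a \emph{$(T,\varepsilon,\sigma)$-frame} if, for every $\bv$ and every choice of at most $\varepsilon T$ classes, the entries of $\mb E\bv$ outside these classes have total energy at least $\sigma\|\bv\|_2^2$. This is a partitioned form of the erasure-robust frames of \cite{FM}. The \emph{redundancy} of $\mb E$ is its ratio of rows to columns.

\begin{theorem}\label{thm:uc}
There are absolute constants $\varepsilon_*>0$ and $K\in\mathbb N$ such that, for every power of two $T\ge4$, a $(T,\varepsilon_*,1/256)$-frame with redundancy $K$ and $O(T^3)$ columns can be constructed deterministically in time polynomial in $T$.
\end{theorem}

Here and below, constructing a matrix means computing its entries to any prescribed number of digits, in time also polynomial in that number. The proof combines incoherent bases with extractors, an idea of Indyk \cite{Indyk} that was developed for mixed norms in \cite{FHS}. To keep the redundancy constant, we start from a small frame found by exhaustive search, in the manner of the code construction in \cite{AEL}.

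\begin{lemma}\label{lem:base}
There are $\varepsilon_0>0$ and a power of two $K_0\ge4$ such that, for every power of two $T\ge K_0$, a $(T,\varepsilon_0,1/16)$-frame of size $T\times(T/K_0)$ can be found in time $2^{O(T^2)}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:base}.
\end{IEEEproof}

\begin{lemma}\label{lem:lift}
Fix $\varepsilon\in(0,1)$. For every power of two $T\ge4$ there is a power of two $T'\ge K_0$, with $T'=(\log_2T)^{O(1)}$, such that any $(T',\varepsilon,\sigma)$-frame can be converted in polynomial time into a $(T,\varepsilon/2,\sigma/4)$-frame. The redundancy doubles, and the number of columns grows by a factor of at most $4T^{5/2}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lift}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:uc}]
Put $\varepsilon_*=\varepsilon_0/4$ and $K=4K_0$. Two applications of Lemma~\ref{lem:lift} reduce the task to finding a $(T'',\varepsilon_0,1/16)$-frame, where $T''$ is polynomial in $\log\log T$. Lemma~\ref{lem:base} does this in time $T^{o(1)}$. The final frame has at most $16(TT')^{5/2}T''=O(T^3)$ columns.
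\end{IEEEproof}

\section{Efficient Recovery Algorithms}\label{sec:rec}

\subsection{Block OMP and L-OPT}

L-OPT minimizes $\|\bx\|_{2,1}$ subject to $\D\bx=\by$. It recovers $\bx_0$ if $\bx_0$ is the only minimizer.

BOMP \cite{EKB} starts from $\I_0=\emptyset$, $\hat\bx_0=\mb0$, and $\br_0=\by$. In step $\ell\ge1$ it selects an index $i_\ell$ attaining
\[
\lambda_\ell=\max_i\|\D^H[i]\br_{\ell-1}\|_2
\]
and sets $\I_\ell=\I_{\ell-1}\cup\{i_\ell\}$. The estimate $\hat\bx_\ell$ equals $\D_{\I_\ell}^\dagger\by$ on $\I_\ell$ and zero elsewhere, and $\br_\ell=\by-\D\hat\bx_\ell=\Q_{\I_\ell}\by$. We let BOMP run until $\D^H\br_\ell=\mb0$, which for $\by\in\R(\D)$ means $\br_\ell=\mb0$. Every step performed thus has $\lambda_\ell>0$ and selects a new block. BOMP recovers $\bx_0$ if its last estimate equals $\bx_0$. It need not know $k$.

\subsection{Recovery conditions}

Suppose that $\bx_0$ has exactly $k$ nonzero blocks, indexed by $\Lambda$. We refer to blocks outside $\Lambda$ as \emph{wrong}. Our main result is the following.

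\begin{theorem}\label{thm:main}
Let $\by=\D\bx_0$. If, for some integer $s\ge k$,
\begin{equation}\label{eq:main}
k<\frac{s\,\alpha_s(\Lambda)}{4\beta}
\end{equation}
then both BOMP and L-OPT recover $\bx_0$. BOMP stops after at most $4\beta k/\alpha_s(\Lambda)$ steps, and the wrong blocks that it selects form a reachable set.
\end{theorem}

If \eqref{eq:erc} holds, and in particular under \eqref{eq:ekb}, then Proposition~\ref{prop:alpha} shows that \eqref{eq:main} is satisfied for large $s$ and that no wrong block is selected. Theorem~\ref{thm:main} therefore contains the guarantees of \cite[Theorems~2 and 3]{EKB}, including termination in $k$ steps. The same proposition shows that all block $k$-sparse vectors are recovered if
\begin{equation}\label{eq:uniform}
k<\frac{s\,\alpha_s}{4\beta}.
\end{equation}
Even in this less refined condition, the constant is optimal.

\begin{theorem}\label{thm:sharp}
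For every $0<c<4$ and $d\ge1$, there are integers $k,s$, a dictionary with orthonormal blocks and $L<N$, and a block $k$-sparse $\bx_0$ such that $k<s\alpha_s/c$ and BOMP does not recover $\bx_0$ from $\D\bx_0$. Here ties are resolved in favor of the smallest index.
\end{theorem}

An upper bound on $\D_0$ is not needed for recovery, but it can be used to shorten the run.

\begin{theorem}\label{thm:two}
Let $\by=\D\bx_0$, $s\ge k$, $0<a<\alpha\le\alpha_s(\Lambda)$, and $\gamma\ge\rho^2(\D_0)$. Put
\begin{equation}\label{eq:C}
u=\frac{\alpha\gamma-a^2}{2a^2},\qquad
C=\frac{2a\,(u-\ln(1+u))}{(\alpha-a)(\gamma-a)}.
\end{equation}
If $s>C\beta k$, then BOMP recovers $\bx_0$ in at most $C\beta k$ steps. In particular, if $\delta_{2k}\le\delta$ and $\delta$ is below an absolute constant, then $(1+O(\delta^{2/3}))k$ steps suffice.
\end{theorem}

Next, we allow noise or modeling errors.

\begin{theorem}\label{thm:noise}
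Let $\by=\D\bx_0+\be$ with $\bx_0$ block $k$-sparse and $\be$ arbitrary. Suppose that $n\alpha_{k+n}>4\beta k$. Let $\hat\bx$ be the BOMP estimate after $n$ steps, or the last estimate if BOMP stops earlier. Then
\[
\|\by-\D\hat\bx\|_2\le\|\be\|_2,\qquad
\|\hat\bx-\bx_0\|_2\le\frac{2\|\be\|_2}{\sqrt{\alpha_{k+n}}}.
\]
\end{theorem}

Thus $n$ steps of BOMP approximate any $\by$ at least as well as the best choice of $k$ blocks. Our last result shows how far \eqref{eq:uniform} reaches without randomness.

\begin{theorem}\label{thm:explicit}
There is an absolute constant $C_0$ with the following property. Given $k\ge1$, $M\ge2$, and $d\ge C_0(k\log_2M)^3$, one can construct deterministically, in time polynomial in $M$ and $d$, an $Rd\times Md$ dictionary with orthonormal blocks such that
\[
R\le C_0k,\qquad\alpha_{1025k}\ge1/256.
\]
For this dictionary, every block $k$-sparse vector is recovered by L-OPT, and by BOMP in at most $1024k$ steps.
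\end{theorem}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:explicit}}\label{sec:proofs}

We first establish three lemmas. The first is the argument behind \cite[Theorem~2]{EKB}, applied after a projection.

\begin{lemma}\label{lem:compete}
Let $J$ be disjoint from $\Lambda$ and let $\mb0\ne\bv\in\R(\Q_J\D_0)$. If $j\notin\Lambda$ and $\|\D^H[j]\bv\|_2\ge\|\D_0^H\bv\|_{2,\infty}$, then $j$ competes given $J$.
\end{lemma}
\begin{IEEEproof}
With $\mb F=\Q_J\D_0$ we have $\bv=(\mb F^\dagger)^H\mb F^H\bv=(\mb F^\dagger)^H\D_0^H\bv$. Hence $\D_0^H\bv\ne\mb0$, and $j\notin J$ because $\D_J^H\bv=\mb0$. By the triangle inequality,
\[
\|\D^H[j]\bv\|_2\le\rho_c(\mb F^\dagger\D[j])\,\|\D_0^H\bv\|_{2,\infty}
\]
and \eqref{eq:compete} follows.
\end{IEEEproof}

The second lemma is our main tool. It converts a bound on the remaining energy into a bound on the number of steps.

\begin{lemma}\label{lem:count}
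Let $f:[0,\infty)\to[0,\infty)$ be nondecreasing and let $z_i>0$ for $i\in\Lambda$. Suppose that BOMP performs $n$ steps and that, for $1\le\ell\le n$,
\begin{equation}\label{eq:energy}
\|\br_{\ell-1}\|_2^2-\|\br_n\|_2^2\le\sum_{i\in\Lambda}z_i^2f(\lambda_\ell/z_i).
\end{equation}
Then $n\le\beta k\int_0^\infty2f(t)t^{-3}\,dt$.
\end{lemma}
\begin{IEEEproof}
By the least-squares property, $\br_\ell$ is no longer than $\br_{\ell-1}-\beta^{-1}\D[i_\ell]\D^H[i_\ell]\br_{\ell-1}$. Expanding the square gives
\begin{equation}\label{eq:drop}
\lambda_\ell^2\le\beta\big(\|\br_{\ell-1}\|_2^2-\|\br_\ell\|_2^2\big).
\end{equation}
We claim that, for every $\tau>0$,
\begin{equation}\label{eq:level}
\sum_{\ell\le n:\ \lambda_\ell\le\tau}\lambda_\ell^2\le\beta\sum_{i\in\Lambda}z_i^2f(\tau/z_i).
\end{equation}
This is clear if the left sum is empty. Otherwise, let $m$ be its first index. By \eqref{eq:drop} the sum is at most $\beta(\|\br_{m-1}\|_2^2-\|\br_n\|_2^2)$, and \eqref{eq:energy} with $\lambda_m\le\tau$ proves the claim.

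Now multiply \eqref{eq:level} by $2\tau^{-3}$ and integrate over $\tau>0$. On the left, each step contributes $\lambda_\ell^2\int_{\lambda_\ell}^\infty2\tau^{-3}d\tau=1$. On the right, the substitution $\tau=z_it$ shows that each $i$ contributes $\beta\int_0^\infty2f(t)t^{-3}dt$.
\end{IEEEproof}

From now on, $z_i=\|\bx_0[i]\|_2$.

\begin{lemma}\label{lem:four}
Let $\by=\D\bx_0+\be$, and let $J$ be disjoint from $\Lambda$ with $\lambda_{\min}(\D_0^H\Q_J\D_0)\ge\alpha>0$. If BOMP performs $n$ steps with $\I_n\subseteq\Lambda\cup J$ and $\|\br_n\|_2\ge\|\be\|_2$, then $n\le4\beta k/\alpha$.
\end{lemma}
\begin{IEEEproof}
Fix $1\le\ell\le n$ and write $\br=\br_{\ell-1}$, $A=\Lambda\setminus\I_{\ell-1}$, and $\mb w=\br-\be=\D(\bx_0-\hat\bx_{\ell-1})$. Since $\br$ is orthogonal to the selected blocks,
\[
\re\,\br^H\mb w=\re\sum_{i\in A}\br^H\D[i]\bx_0[i]\le\lambda_\ell\sum_{i\in A}z_i.
\]
Applying $\Q_J$ to $\mb w$ removes the wrong blocks, so that
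\[
\|\mb w\|_2^2\ge\|\Q_J\D_0(\bx_0-\hat\bx_{\ell-1})_\Lambda\|_2^2\ge\alpha\sum_{i\in A}z_i^2.
\]
Consequently,
\begin{align}
\|\br\|_2^2-\|\be\|_2^2&=2\re\,\br^H\mb w-\|\mb w\|_2^2\nonumber\\
&\le\sum_{i\in A}(2\lambda_\ell z_i-\alpha z_i^2).\label{eq:onestep}
\end{align}
Thus \eqref{eq:energy} holds with $f(t)=\max\{2t-\alpha,0\}$. The result follows from Lemma~\ref{lem:count} and
\[
\int_{\alpha/2}^\infty\frac{2(2t-\alpha)}{t^3}\,dt=\frac8\alpha-\frac4\alpha=\frac4\alpha.
\]
\end{IEEEproof}

The one-step estimates \eqref{eq:drop} and \eqref{eq:onestep} are block versions of those in \cite{SSZ,Zhang}. The improvement comes from the way Lemma~\ref{lem:count} combines them.

\subsection{Proof of Theorem~\ref{thm:main} for BOMP}\label{sec:bomp}

Suppose that at some stage the wrong blocks selected form the set $J'$. The residual lies in $\R(\D_{\Lambda\cup J'})$ and is fixed by $\Q_{J'}$, so it belongs to $\R(\Q_{J'}\D_0)$. If the next selected block is wrong, it competes given $J'$ by Lemma~\ref{lem:compete}. By induction, the wrong blocks form a reachable set at every stage.

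Let $J$ consist of the first $s-k$ wrong blocks selected, or of all of them if there are fewer. With $\alpha=\alpha_s(\Lambda)>0$, we have $\lambda_{\min}(\D_0^H\Q_J\D_0)\ge\alpha$. Consider an auxiliary run of BOMP on the subdictionary $\D_{\Lambda\cup J}$. It copies the original run until the latter has stopped or has selected $s-k$ wrong blocks, and then continues until it stops itself. This is a valid run, because a block of the subdictionary that is a best match in $\D$ is also a best match in the subdictionary.

Say that the auxiliary run has $n$ steps. Its last residual is zero, since $\by\in\R(\D_0)$. Applying $\Q_J$ gives $\Q_J\D_0(\bx_0-\hat\bx_n)_\Lambda=\mb0$, so $\hat\bx_n$ agrees with $\bx_0$ on $\Lambda$. In particular, all of $\Lambda$ has been selected, as has all of $J$. Lemma~\ref{lem:four} with $\be=\mb0$ yields
\begin{equation}\label{eq:close}
k+|J|=n\le4\beta k/\alpha<s.
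\end{equation}
The original run therefore never selects $s-k$ wrong blocks, and the two runs coincide. Finally, $\hat\bx_n$ is the minimum-norm solution of $\D\bx=\by$ supported on $\Lambda\cup J$. The vector $\bx_0$ is also such a solution, and it agrees with $\hat\bx_n$ on $\Lambda$ and vanishes on $J$. Hence $\hat\bx_n=\bx_0$.

\subsection{Proof of Theorem~\ref{thm:main} for L-OPT}

Again let $\alpha=\alpha_s(\Lambda)$. We use only the inequality
\begin{equation}\label{eq:lopt}
s>k+\beta k/\alpha
\end{equation}
which follows from \eqref{eq:main} because $\alpha\le1\le\beta$. Let $\bc\in\CC^{kd}$ have the blocks $\bx_0[i]/z_i$, $i\in\Lambda$. For reachable $J$ with $|J|\le s-k$, define
\[
\bv_J=\Q_J\D_0(\D_0^H\Q_J\D_0)^{-1}\bc.
\]
Then $\D_0^H\bv_J=\bc$, $\D_J^H\bv_J=\mb0$, and $\|\bv_J\|_2^2\le k/\alpha$.

Start with $J=\emptyset$. As long as $|J|<s-k$ and some $j\notin\Lambda$ has $\|\D^H[j]\bv_J\|_2\ge1$, replace $J$ by $J'=J\cup\{j\}$. Lemma~\ref{lem:compete} shows that $J'$ is reachable. The difference $\bv_{J'}-\bv_J$ is orthogonal to $\R(\D_{\Lambda\cup J})$ and hence to $\bv_J$. It also satisfies $\|\D^H[j](\bv_{J'}-\bv_J)\|_2\ge1$. Therefore
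\[
\|\bv_{J'}\|_2^2=\|\bv_J\|_2^2+\|\bv_{J'}-\bv_J\|_2^2\ge\|\bv_J\|_2^2+1/\beta.
\]
It follows that $|J|\le\beta k/\alpha<s-k$ throughout. The process must thus end with a vector $\bv$ such that $\D_0^H\bv=\bc$ and $\|\D^H[j]\bv\|_2<1$ for all $j\notin\Lambda$.

If $\D\bx=\by$, then
\[
\|\bx_0\|_{2,1}=\bv^H\by=\sum_i(\D^H[i]\bv)^H\bx[i]\le\|\bx\|_{2,1}.
\]
The inequality is strict unless $\bx$ is supported on $\Lambda$. In that case $\bx=\bx_0$, since $\D_0$ has full column rank.

\subsection{Proof of Theorem~\ref{thm:sharp}}

It suffices to treat $d=1$. Replacing $\D$ by $\D\otimes\mb I_d$, and $\bx_0$ by its Kronecker product with a unit vector, changes neither $\alpha_s$ nor the selections. We build a triangular dictionary on which BOMP alternates between long runs of wrong columns and short runs of correct ones. One further column then ends the run prematurely.

\emph{Parameters.} Fix $\omega\in(1/2,1)$ and $\varepsilon\in(0,1)$ with $(1-\varepsilon)/\omega^2>c$. Choose $0<\theta<\eta<1$ such that
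\begin{equation}\label{eq:par}
0<\frac{\theta-\omega\eta}{\omega\theta^2}<\eta\theta,\qquad
\eta\theta+\frac{1-\theta}{\omega\theta^2}<1.
\end{equation}
To see that this is possible, first take $\eta=\theta$ close to $1$, where the inequalities hold because $1<1/\omega<2$, and then increase $\eta$ slightly. Let $T$ be a large integer, and let $m$ be an even integer that is large in terms of $T$. Put $h=T^4m$, $S=T-\lceil\sqrt T\rceil$, and
\begin{equation}\label{eq:phi}
\phi=\frac{1-\theta}{\theta(\omega\theta+\eta T^{-4})}\in\Big[\frac{1-\theta}2,\frac{1-\theta}{\omega\theta^2}\Big].
\end{equation}

\emph{Dictionary and signal.} Divide the coordinates into consecutive groups
\[
W_1,V_1,W_2,V_2,\ldots,W_{T-1},V_{T-1},V_T
\]
with $|W_t|=h$ and $|V_t|=m$, and let $V_0=\emptyset$. Define
\[
\bOm=\frac\omega m\sum_{t=2}^{T-1}\one_{V_{t-1}}\one_{W_t}^H,\qquad
\bPh=\frac\phi h\sum_{l<t\le T}\one_{W_l}\one_{V_t}^H
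\]
and $\mb B=(\mb I-\bOm)(\mb I+\bPh)$. The $j$th column of $\mb B$ is
\begin{align*}
&\one_{\{j\}}-\tfrac\omega m\one_{V_{t-1}},&&j\in W_t,\\
&\one_{\{j\}}+\phi\sum_{l<t}\big(\tfrac1h\one_{W_l}-\tfrac\omega m\one_{V_{l-1}}\big),&&j\in V_t.
\end{align*}
Thus $\mb B$ is upper triangular with unit diagonal. Let $\by=\mb B\sum_ta_t\one_{V_t}$, where
\[
a_t=\frac{T^4}\phi(1-\theta)\theta^{t-1}\ \ (t<T),\qquad a_T=\frac{T^4}\phi\theta^{T-1}.
\]
This representation has $k=Tm$ nonzero coefficients. Since $\sum_{t>l}a_t=T^4\theta^l/\phi$, the entries of $\by$ on $W_l$ equal $\theta^l$. For $t\le T-2$, its entries on $V_t$ equal
\[
v_t=a_t-\omega T^4\theta^{t+1}=\eta\theta^t.
\]
On the last two groups they equal $v_t=a_t$, which is $o(\theta^S)$ as $T\to\infty$.

\emph{The selections.} Put $n=S(h+m)$. Suppose that the first $\ell\le n$ columns of $\mb B$ have been selected. By triangularity, $\br_\ell$ is $\by$ with its first $\ell$ entries set to zero. Write
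\[
w_l=\big(\tfrac1h\one_{W_l}-\tfrac\omega m\one_{V_{l-1}}\big)^H\br_\ell.
\]
An unselected column in $V_t$ has correlation $v_t+\phi\sum_{l<t}w_l$ with $\br_\ell$. If no column of $W_l$ has been selected, each of them has correlation $w_l$.

First let $\ell+1\in W_p$, so that $p\le S+1$. Then
\begin{equation}\label{eq:w}
\begin{gathered}
w_l=0\ \ (l<p),\qquad0\le w_p\le\theta^p,\\
w_l=(\theta-\omega\eta)\theta^{l-1}\ \ (l>p).
\end{gathered}
\end{equation}
All correlations are nonnegative. They equal $\theta^p$ for the unselected columns of $W_p$, equal $\eta\theta^p$ on $V_p$, and are at most $\theta^{p+1}$ on $W_l$ for $l>p$. On $V_t$ with $t>p$, \eqref{eq:par} and \eqref{eq:phi} bound them by
\[
v_t+\phi\theta^p+\eta\theta(\theta^p-\theta^{t-1})\le(\eta\theta+\phi)\theta^p+o(\theta^S)<\theta^p
\]
for large $T$. The unselected columns of $W_p$ are therefore the best matches.

Next let $\ell+1\in V_p$, so that $p\le S$. Now \eqref{eq:w} holds with $p+1$ in place of $p$. The same estimates place the correlations of all later groups in $[0,\theta^{p+1}]$. The unselected columns of $V_p$ have correlation $\eta\theta^p>\theta^{p+1}$. In both cases column $\ell+1$ is the choice within $\mb B$, and its margin over the other groups is bounded below independently of $m$.

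\emph{The last column.} Let $\bchi$ be the unit vector with entries $(-1)^j/\sqrt{Sh}$ on $W=W_1\cup\dots\cup W_S$ and zero elsewhere. The groups have even size, so $\mb B\bchi=\bchi$. Append to $\mb B$ the column
\[
\mb b=\bchi+\zeta\frac{\br_n}{\|\br_n\|_2^2},\qquad\zeta=\frac{\theta+\eta}2\,\theta^S.
\]
For $\ell\le n$ we have $\br_n^H\br_\ell=\|\br_n\|_2^2$ and $|\bchi^H\br_\ell|\le1/\sqrt{Sh}$. Hence $\mb b^H\br_\ell=\zeta+O(m^{-1/2})$. As $\theta^{S+1}<\zeta<\eta\theta^S$, the column $\mb b$ is passed over in the first $n$ steps and selected in step $n+1$. Since $\bchi$ lies in the span of the first $n$ columns, the residual then vanishes. BOMP stops without having selected any column of $V_T$, and so it fails.

Let $\D$ be $[\mb B\ \mb b]$ with normalized columns, and rescale the coefficients to obtain $\bx_0$. For fixed $T$, the column norms are constant on each group and tend to $1$ as $m\to\infty$, as does $\|\mb b\|_2$. For large $m$, normalization therefore leaves all selections unchanged.

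\emph{The lower isometry constant.} We have $\bOm^2=\bPh^2=\mb0$, $\rho(\bOm)=\omega T^2$, and $\rho(\bPh)\le1/T$. Hence $\mb B^{-1}=(\mb I-\bPh)(\mb I+\bOm)$ satisfies
\[
\rho(\mb B^{-1}-\bOm)\le1+1/T+T\le2T.
\]
Put $s=\lfloor(1-\varepsilon)Sh\rfloor$. Let $\mb g$ have at most $s$ nonzero entries, let $\xi\in\CC$, and set $\mb u=\mb B\mb g+\xi\bchi$. Then $\mb g+\xi\bchi=\mb B^{-1}\mb u$. The rows of $\bOm$ indexed by $W$ are zero, and $\mb g$ vanishes on at least a fraction $\varepsilon$ of $W$. Therefore
\[
\sqrt\varepsilon\,|\xi|\le2T\|\mb u\|_2,\qquad
\|\mb g\|_2\le(\omega T^2+2T)\|\mb u\|_2+|\xi|
\]
which gives $\|\mb g\|_2+|\xi|\le(\omega T^2+6T/\sqrt\varepsilon)\|\mb u\|_2$. As $m\to\infty$, $\rho(\mb B)$ stays bounded and $\|\br_n\|_2\to\infty$, so $\rho(\D-[\mb B\ \bchi])\to0$. We conclude that
\[
\liminf_{m\to\infty}\frac{s\alpha_s}k\ge\frac{(1-\varepsilon)ST^3}{(\omega T^2+6T/\sqrt\varepsilon)^2}.
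\]
The right side tends to $(1-\varepsilon)/\omega^2>c$ as $T\to\infty$, which completes the proof.

\subsection{Proof of Theorem~\ref{thm:two}}

We repeat the argument of Section~\ref{sec:bomp}. It is enough to replace the bound in \eqref{eq:close} by $n\le C\beta k$.

Consider step $\ell$ of the auxiliary run. Write $\I=\I_{\ell-1}$, $A=\Lambda\setminus\I$, $\bc=(\bx_0)_A$, and $\mb G=\D_A^H\Q_\I\D_A$. For any $\mb w$, the vector $\Q_\I\D_A\mb w$ has the form $\D_A\mb w-\D_\I\mb w'$. Applying $\Q_J$ shows that its squared norm is at least $\alpha\|\mb w\|_2^2$. The eigenvalues of $\mb G$ thus lie in $[\alpha,\gamma]$, and $(\mb G-\alpha\mb I)(\gamma\mb I-\mb G)$ is positive semidefinite. With $\mb g=\mb G\bc=\D_A^H\br_{\ell-1}$, this gives
\[
\|\mb g\|_2^2+\alpha\gamma\|\bc\|_2^2\le(\alpha+\gamma)\,\bc^H\mb g,\qquad
\bc^H\mb g=\|\br_{\ell-1}\|_2^2.
\]
Put $p=(a+\alpha\gamma/a)/2=a(1+u)$ and
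\[
\Delta=2p-\alpha-\gamma=(\alpha-a)(\gamma-a)/a>0.
\]
With $P(t)=2pt-t^2-\alpha\gamma$, the Cauchy-Schwarz inequality in each block yields
\begin{align*}
\Delta\|\br_{\ell-1}\|_2^2&\le2p\,\bc^H\mb g-\|\mb g\|_2^2-\alpha\gamma\|\bc\|_2^2\\
&\le\sum_{i\in A}z_i^2P\big(\|\mb g[i]\|_2/z_i\big).
\end{align*}
The parabola $P$ vanishes at $a$ and has its maximum at $p$, and $\|\mb g[i]\|_2\le\lambda_\ell$. So \eqref{eq:energy} holds with $f(t)=\max\{0,P(\min\{t,p\})\}/\Delta$. Integration by parts gives
\begin{align*}
\int_0^\infty\frac{2f(t)}{t^3}\,dt&=\frac2\Delta\int_a^p\frac{p-t}{t^2}\,dt\\
&=\frac2\Delta\big(u-\ln(1+u)\big)=C.
\end{align*}
Lemma~\ref{lem:count} now proves the first statement.

For the second, write $\gamma=(1+\xi)\alpha$ and $a=(1-\varepsilon)\alpha$. Then $u\le(\varepsilon+\xi/2)/(1-\varepsilon)^2$. From $u-\ln(1+u)\le u^2/2$ we get
\[
\alpha C\le\frac{(1-\varepsilon)u^2}{\varepsilon(\varepsilon+\xi)}\le\frac1{(1-\varepsilon)^3}\Big(1+\frac{\xi^2}{4\varepsilon^2}\Big).
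\]
Take $s=2k$, $\alpha=1-\delta$, $\gamma=1+\delta$, and $\varepsilon=\delta^{2/3}$. As $\beta\le1+\delta$, we obtain $C\beta\le1+O(\delta^{2/3})$, which is less than $2$ for small $\delta$.

\subsection{Proof of Theorem~\ref{thm:noise}}

The first inequality is clear if $\bx_0=\mb0$. It is also clear if BOMP stops early, because $\hat\bx$ then minimizes $\|\by-\D\bx\|_2$ over all $\bx$. Otherwise, let $J=\I_n\setminus\Lambda$. By \eqref{eq:schur}, Lemma~\ref{lem:four} applies with $\alpha=\alpha_{k+n}$ unless $\|\br_n\|_2<\|\be\|_2$. Its conclusion contradicts the assumption on $n$, so the first inequality holds. The second follows because $\hat\bx-\bx_0$ is block $(k+n)$-sparse and $\|\D(\hat\bx-\bx_0)\|_2\le2\|\be\|_2$.

\subsection{Proof of Theorem~\ref{thm:explicit}}

We use a code to decide which measurements see which block, as DeVore \cite{DeVore} did for single columns. The following lemma is a simple derandomized Gilbert-Varshamov bound; compare \cite{PR}.

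\begin{lemma}\label{lem:code}
If $T\ge4q\log_2M$, one can construct in time polynomial in $M$ and $T$ words $c_1,\ldots,c_M\in\{1,\ldots,q\}^T$, any two of which agree in at most $2T/q$ positions.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

Put $s=1025k$ and $q=\lceil2s/\varepsilon_*\rceil$, and let $T$ be the least power of two with $T\ge4q\log_2M$. Theorem~\ref{thm:uc} provides a frame with $b=O(T^3)$ columns, and $b\le d$ if $C_0$ is large. Form the block-diagonal matrix of $\lceil d/b\rceil$ copies, each row keeping its class. Retain $d$ columns and add zero rows. The result is a $(T,\varepsilon_*,1/256)$-frame $\mb E$ of size $2Kd\times d$. Let $t(r)$ denote the class of its row $r$.

The rows of $\D$ are indexed by pairs $(r,a)$ with $1\le r\le2Kd$ and $1\le a\le q$. Row $(r,a)$ of $\D[i]$ is row $r$ of $\mb E$ if $a=c_i(t(r))$, and is zero otherwise. Then $\D^H[i]\D[i]=\mb E^H\mb E=\mb I_d$ and $R=2Kq=O(k)$.

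Let $\bx$ be block $s$-sparse, and let $i$ be in its support. The word $c_i$ agrees with another word of the support in at most $2sT/q\le\varepsilon_*T$ positions. If $t(r)$ is not one of these positions, entry $(r,c_i(t(r)))$ of $\D\bx$ involves no other nonzero block and equals entry $r$ of $\mb E\bx[i]$. These entries have total energy at least $\|\bx[i]\|_2^2/256$, and they form disjoint sets for different $i$. Summing over $i$ gives $\alpha_s\ge1/256$. Hence \eqref{eq:uniform} holds, and Theorem~\ref{thm:main} completes the proof.

\section{Discussion}\label{sec:disc}

We first compare step counts for $d=1$, in units of $4\beta k/\alpha$ and with $\kappa=\gamma/\alpha$. Zhang's bound \eqref{eq:zhang} is $\ln(20\kappa)$. With $\alpha=1-\delta_s$, $\beta=1+\delta_1$, and $\gamma=1+\delta_k$, the bound of \cite[Theorem~1]{WS} is
\begin{equation}\label{eq:ws}
\ln\frac2{1-\sqrt{1-1/\kappa}}.
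\end{equation}
Theorem~\ref{thm:main} gives $1$, and Theorem~\ref{thm:two} with $a=\alpha/2$ gives
\begin{equation}\label{eq:half}
1-\frac{\ln(2\kappa+1/2)-1/2}{2\kappa-1}.
\end{equation}
Expression \eqref{eq:ws} is at least $\ln2$, exceeds $1$ for $\kappa\ge1.1$, and is unbounded. Expression \eqref{eq:half} is always below $1$, and below $0.66<\ln2$ for $\kappa\le1.1$. The new bound is thus smaller for every $\kappa$. The limit of $k$ steps in Theorem~\ref{thm:two} is optimal, since each nonzero block must be selected.

Theorem~\ref{thm:sharp} also separates the two algorithms. For $c\ge2$ its dictionaries satisfy \eqref{eq:lopt}, so L-OPT succeeds where BOMP fails. These examples have small $\alpha_s$. We have not determined the best constant for a fixed value of $\alpha_s$.

We next turn to the number of measurements. Orthonormal blocks satisfy $(d\mub)^2\ge(M-R)/(R(M-1))$ \cite{CTX}. Under \eqref{eq:ekb}, orthonormalizing the blocks increases $\mub$ by a factor of at most $1/(1-(d-1)\nu)$. Condition \eqref{eq:ekb} therefore implies $(2k-1)^2<2R$ when $M\ge2R$, however long the blocks are. Theorem~\ref{thm:explicit} achieves $R=O(k)$ for every $M$, while uniqueness alone requires $R\ge2k$ when $M\ge2k$ \cite{EM}.

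Other deterministic dictionaries can be obtained in the form $\mb A\otimes\mb I_d$. The recent restricted isometries of K\"ummerle and Mixon \cite{KM} then give $k=R^{2/3-o(1)}$. Expander matrices \cite{BGIKS} come closer to linear scaling for $\ell_1$-minimization. However, if L-OPT succeeds with $\mb A\otimes\mb I_d$, then $\ell_1$-minimization succeeds with $\mb A$, which requires on the order of $k\log(M/k)$ rows \cite{FPRU}. The explicit measurements of \cite{PH} are nearly optimal in number but rely on an algebraic decoder. To our knowledge, Theorem~\ref{thm:explicit} is the first polynomial-time deterministic construction with $R=O(k)$ and unbounded $M/k$ for BOMP or L-OPT.

These dictionaries are far from being restricted isometries. Some row $r$ of $\mb E$ has squared norm at least $1/(2K)$. If $M\ge qk$, then $k$ of the words share a symbol in position $t(r)$, and the corresponding blocks have $\rho^2(\D_0)\ge k/(2K)$. Conditions on $\delta_s$ therefore do not apply for large $k$, and a condition of the form \eqref{eq:zhang} would cost a factor $\log k$.

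The improvements come at a price. Unlike $\mub$, the constants $\alpha_s$ are not easy to compute for a given dictionary. BOMP may select wrong blocks, although their coefficients vanish in the end. The construction of Theorem~\ref{thm:explicit} needs long blocks, and its constants are large.

\section{Numerical Results}\label{sec:num}

Table~\ref{tab:steps} evaluates the step bounds for $\beta=1$, $\alpha=1-\delta$, and $\gamma=1+\delta$. The entries are values of the formulas above and do not come from simulations. The first two rows are known for $d=1$ and need the isometry bound at an order that exceeds the number of steps by about $k$. The next two hold for all $d$ and need it at any order that exceeds the listed bound.

\begin{table}[h]
\centering
\caption{Guaranteed number of steps, divided by $k$}\label{tab:steps}
\begin{tabular}{lcccc}
\hline
$\delta$&$0.01$&$0.1$&$1/3$&$1/2$\\
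\hline
Zhang \cite{Zhang}&12.18&14.21&22.13&32.75\\
Wang and Shim \cite{WS}&3.41&5.55&11.53&19.11\\
Theorem~\ref{thm:main}&4.04&4.44&6.00&8.00\\
Theorem~\ref{thm:two}&1.11&1.65&3.27&5.24\\
\hline
Value of $a/\alpha$ used in \eqref{eq:C}&0.95&0.85&0.75&0.70\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}

A lower isometry bound, together with a bound on each single block, is enough for BOMP and L-OPT to recover block-sparse signals. The resulting condition contains the block-coherence threshold of \cite{EKB}, has the optimal constant for BOMP, and can be met deterministically with an optimal order of measurements when the blocks are long. We leave open whether the exponent $2/3$ in Theorem~\ref{thm:two} is sharp, and how far the block length in Theorem~\ref{thm:explicit} can be reduced.

\appendices

\section{Proof of Lemma~\ref{lem:base}}\label{app:base}

By \cite[Theorem~5.39]{Ver}, there are absolute constants $c_1,c_2>0$ such that all singular values of an $n\times b$ matrix of independent uniform signs lie within $c_1\sqrt b+t$ of $\sqrt n$, except with probability $2e^{-c_2t^2}$. Take $b=T/K_0$, $t=\sqrt T/8$, $K_0\ge64c_1^2$, and $\varepsilon_0\le1/4$. Apply the bound to each matrix obtained from a random $T\times b$ sign matrix by deleting at most $\varepsilon_0T$ rows. All their singular values lie in $[\sqrt T/2,2\sqrt T]$, except with probability
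\[
2(e/\varepsilon_0)^{\varepsilon_0T}e^{-c_2T/64}.
\]
This is less than $1$ for all $T\ge K_0$ if $\varepsilon_0$ is small and $K_0$ is large.

A sign matrix with this property can be found by exhaustive search in time $2^{O(T^2)}$. Every vector in its range keeps at least $1/16$ of its energy when at most $\varepsilon_0T$ entries are deleted. We orthonormalize the columns and let each row be a class.

\section{Proof of Lemma~\ref{lem:lift}}\label{app:lift}

Write $T=2^p$, $h=\lceil5p/4\rceil$, and $n=4^h\le4T^{5/2}$. We use the following case of the extractor theorem in \cite[Theorem~1.5]{GUV}. For fixed $\varepsilon$, there is a polynomial-time computable map
\[
\Gamma:\{0,1\}^{2h+1}\times\{0,1\}^{p'}\to\{0,1\}^p,\qquad p'=O(\log p)
\]
such that $\Gamma(X,Y)$ is within total variation distance $\varepsilon/2$ of uniform whenever $X$ is uniform on a set of size at least $2^h$ and $Y$ is uniform and independent of $X$. By adding unused bits, we may assume that $T'=2^{p'}\ge K_0$.

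Let $\mb H$ be the orthogonal Walsh-Hadamard matrix of order $n$, and put $\mb U=2^{-1/2}[\mb I_n\ \mb H]^H$. Index its $2n$ rows by $\{0,1\}^{2h+1}$. Any $n_1$ rows from the upper half and $n_2$ rows from the lower half have a Gram matrix of norm at most $(1+\sqrt{n_1n_2/n})/2$. This is at most $3/4$ if $n_1+n_2\le\sqrt n$.

Given the $(T',\varepsilon,\sigma)$-frame $\mb E'$, set $\mb E=\mb U\otimes\mb E'$. If row $r$ of $\mb E'$ has class $t$, assign row $(x,r)$ of $\mb E$ to class $\Gamma(x,t)$. The columns of $\mb E$ are orthonormal, and its dimensions are as claimed.

Let $B$ be a set of at most $\varepsilon T/2$ classes. Call $x$ bad if $\Gamma(x,t)\in B$ for more than $\varepsilon T'$ values of $t$. There are fewer than $2^h=\sqrt n$ bad indices. Otherwise, taking $X$ uniform on them would give $\Pr[\Gamma(X,Y)\in B]>\varepsilon\ge|B|/T+\varepsilon/2$, a contradiction.

For any $\bv$, split $(\mb U\otimes\mb I)\bv$ into pieces $\bv_x$ according to the rows of $\mb U$. By the Gram matrix bound, the pieces with $x$ not bad have total energy at least $\|\bv\|_2^2/4$. For each such $x$, the entries of $\mb E'\bv_x$ assigned to classes outside $B$ have energy at least $\sigma\|\bv_x\|_2^2$. Summing over $x$ proves the lemma.

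\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

We fill in one position at a time. Let $a_{ij}$ count the agreements of $c_i$ and $c_j$ in the completed positions, and put $Z=\sum_{j<i}2^{a_{ij}}$. Initially $Z\le M^2$. In a new position, treat $i=1,\ldots,M$ in order. Give $c_i$ the symbol that minimizes the sum of $2^{a_{ij}}$ over those $j<i$ that have received this symbol. The minimum is at most $q^{-1}\sum_{j<i}2^{a_{ij}}$, so completing the position multiplies $Z$ by at most $1+1/q$. After $T$ positions,
\[
a_{ij}\le2\log_2M+\frac T{q\ln2}\le\frac T{2q}+\frac{3T}{2q}=\frac{2T}q.
\]

\end{document}
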